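# Stability and Maximal Size of Vortex–Antivortex Clusters in Confined Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the particle model of a trapped Bose-Einstein condensate, the vortex dipole has nonlinearly stable stationary and rotating equilibria. We extend this result to arbitrarily many vortices and determine how far it can be extended. Let $c$ be the ratio of the interaction strength to the precession frequency. A regular necklace of $m$ vortices and $m$ antivortices is nonlinearly stable if $c>(m-1)^2-2$, and unstable if the inequality is reversed. Each necklace belongs to a family of guiding-center equilibria, for which we give necessary and sufficient conditions for energetic stability. Conversely, an energetically stable stationary state, of any shape and with any signs, contains at most $2\sqrt c+C$ vortices, where $C$ is an absolute constant. The necklaces attain this bound up to the additive constant.

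## I. Introduction

Quantized vortices are long-lived excitations of atomic Bose-Einstein condensates, and small clusters containing both circulations can be created and followed in the laboratory [1,2]. In an oblate condensate the vortex lines are nearly straight. They can then be modeled as particles that precess in the trap and are advected by one another.

Torres *et al.* [3] showed that this model is integrable for a vortex dipole. They proved that its stationary and rotating (guiding-center) equilibria are nonlinearly stable, because they minimize a conserved quantity, and they asked what happens with three or more vortices. The bifurcation diagram of the dipole has since been constructed [4], and the stability of co-rotating polygons has been analyzed [5,6]. Ohsawa [7] developed a nonlinear stability test and applied it to examples with at most four vortices.

The closest work on larger clusters of both signs is that of Barry and Kevrekidis [8]. Taking the precession frequency to be constant, they found that the alternating square is linearly stable and that all larger alternating polygons are unstable. Stationary states of up to six vortices were computed algebraically in Ref. [9]. Alternating rings have also been studied in a disk with image vortices [10] and on the sphere [11]. To our knowledge, no earlier work on the model of Ref. [3] gives nonlinearly stable clusters with arbitrarily many vortices of each sign, or bounds the size of such clusters.

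Here we do both. Our main result is that the largest number $N_*(c)$ of vortices in an energetically stable stationary state satisfies
$$
2\left\lceil\sqrt{c+2}\,\right\rceil\le N_*(c)\le 2\sqrt c+C\qquad\text{for all }c>0 .
$$
The lower bound comes from an exact stability threshold for alternating polygons. The upper bound assumes no symmetry and no charge neutrality.

Sections II and III set up the model and the notion of stability. Section IV treats stationary necklaces, and Section V their rotating counterparts. Section VI proves the upper bound, and Section VII discusses what remains open.

## II. Model

Consider $N\ge2$ vortices with charges $S_k=\pm1$ at distinct points $z_k=r_ke^{i\theta_k}$ of the unit disk. We measure length in units of the condensate radius and time in units of the inverse central precession frequency $1/\Omega_0$. The Cartesian equations of Ref. [3] become
$$
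\dot z_k=\frac{iS_kz_k}{1-r_k^2}+ic\sum_{j\ne k}S_j\frac{z_k-z_j}{|z_k-z_j|^2},\tag{1}
$$
where $c=\Phi_R/(2\Omega_0)>0$ in the notation of that paper. Throughout, we write
$$
h_k=1-r_k^2,\qquad \rho_k=\frac{r_k^2}{h_k}=\frac1{h_k}-1,\qquad z_{jk}=z_j-z_k,\qquad D=\sum_kS_k .
$$

## III. Conserved Quantities and Energetic Stability

Equation (1) has the form $S_k\dot z_k=2i\,\partial H/\partial\bar z_k$. It conserves the Hamiltonian and the angular momentum,
$$
H=-\frac12\sum_k\ln h_k+c\sum_{j<k}S_jS_k\ln|z_{jk}|,\qquad V=\sum_kS_kr_k^2 .
$$
A guiding-center equilibrium is a solution $z_ke^{i\omega t}$, or equivalently a critical point of $H_\omega=H-\omega V/2$. It is stationary if $\omega=0$. Differentiating $H_\omega$ along the dilation of the configuration gives the virial identity
$$
\sum_k\rho_k=\frac c2(N-D^2)+\omega V .\tag{2}
$$
The Hessian of $H_\omega$, evaluated on a displacement $\xi\in\mathbb C^N$, is
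$$
Q(\xi)=\sum_k\left(\frac1{h_k^2}-\omega S_k\right)|\xi_k|^2+\operatorname{Re}\left[\sum_k\frac{\bar z_k^2\xi_k^2}{h_k^2}-c\sum_{j<k}S_jS_k\frac{(\xi_j-\xi_k)^2}{z_{jk}^2}\right].\tag{3}
$$
Also $dV(\xi)=2\operatorname{Re}\sum_kS_k\bar z_k\xi_k$. The rotation $\xi=iz$ lies in the kernels of both $Q$ and $dV$.

**Definition.** An equilibrium is *energetically stable* if $Q$ is definite on $\ker dV$ modulo the rotation.

This is the standard energy–momentum criterion [12]. It is less restrictive than the criterion of Ref. [3], which requires definiteness without the constraint.

**Lemma 1.** *(a) An energetically stable equilibrium is Lyapunov stable modulo rotations, with respect to all small perturbations.*

*(b) If $\omega=0$, or if there are at least two vortices of each sign, then $Q$ takes a positive value on $\ker dV$. In these cases energetic stability means positive definiteness.*

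**Proof.** (a) Let $V_0$ be the equilibrium value of $V$. For the appropriate sign and large $L$, the conserved, rotation-invariant function $\pm H_\omega+L(V-V_0)^2$ has a positive definite Hessian transverse to the rotation orbit. It is therefore a Lyapunov function.

(b) Choose two vortices with $\omega S_k\le0$, and a nonzero $\xi$ supported on them with $\sum S_k\bar z_k\xi_k=0$. Both $\xi$ and $i\xi$ lie in $\ker dV$, and $Q(\xi)+Q(i\xi)>0$ by Eq. (3). ∎

## IV. Stationary Necklaces and Their Stability

In this section and the next, $N=2m$ and $D=0$. We follow the Fourier approach to vortex rings of Havelock [13]. Put $z_k=e^{\zeta_k}$ with $\zeta_k=u_k+i\theta_k$. Since
$$
\ln|z_{jk}|=\tfrac12(u_j+u_k)+\ln\left|2\sinh\tfrac12(\zeta_j-\zeta_k)\right|,
$$
we have
$$
H_\omega=\sum_kf_k(u_k)+cW,\qquad W=\sum_{j<k}S_jS_k\ln\left|2\sinh\tfrac12(\zeta_j-\zeta_k)\right|,\tag{4}
$$
where $f_k(u)=-\frac12\ln(1-e^{2u})-\frac c2u-\frac\omega2S_ke^{2u}$. The derivatives of $f_k$ are
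$$
f_k'=\rho_k-\omega S_kr_k^2-\frac c2,\qquad \kappa_k:=f_k''=2\rho_k^2+2(\rho_k-\omega S_kr_k^2).
$$
For a displacement $\eta_k=a_k+ib_k$ of $\zeta_k$, the Hessian at an equilibrium is
$$
Q=\sum_k\kappa_ka_k^2-c\operatorname{Re}\sum_{j<k}S_jS_k\,p(\zeta_j-\zeta_k)(\eta_j-\eta_k)^2,\qquad p(\zeta)=\frac1{4\sinh^2(\zeta/2)} .\tag{5}
$$
We will use the classical identity
$$
\sum_{s=1}^{n-1}\frac{1-\cos(2\pi ls/n)}{\sin^2(\pi s/n)}=2l(n-l),\qquad 0\le l\le n .\tag{6}
$$

### A. Existence

**Lemma 2.** *The necklace $z_k=re^{i\pi k/m}$, $S_k=(-1)^k$, $k=0,\dots,2m-1$, is stationary if and only if $r^2=c/(c+2)$.*

**Proof.** The gradient of $W$ vanishes, because the contributions of the vortices $k+s$ and $k-s$ cancel and the antipodal vortex contributes zero. The remaining condition is $f_k'=0$, that is, $\rho_k=c/2$. ∎

### B. Stability

**Theorem 1.** *The necklace is energetically stable if and only if*
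$$
c>(m-1)^2-2 .\tag{7}
$$
*The eigenvalues of its linearization are $\pm\lambda_l$, $-m<l\le m$, where*
$$
\lambda_l^2=\left(1+\frac c2\right)^2(m-|l|)^2\,(l^2-c-2).\tag{8}
$$
*Hence the necklace is Lyapunov stable modulo rotations when (7) holds, and unstable when $c<(m-1)^2-2$.*

**Proof.** Here $\kappa_k=c(c+2)/2$ and $p(i\theta)=-1/[4\sin^2(\theta/2)]$. Let $\hat a_l,\hat b_l$, $-m<l\le m$, be the unitary discrete Fourier coefficients of $a,b$. We write
$$
(-1)^s\left(1-\cos\frac{\pi ls}m\right)=\left(1-\cos\frac{\pi(l+m)s}m\right)-(1-\cos\pi s)
$$
and apply Eq. (6) with $n=2m$. This gives
$$
\sum_{s=1}^{2m-1}(-1)^s\frac{1-\cos(\pi ls/m)}{4\sin^2(\pi s/2m)}=\frac{2(m^2-l^2)-2m^2}4=-\frac{l^2}2 .
$$
Equation (5) therefore becomes
$$
Q=\frac c2\sum_l\left[(c+2-l^2)|\hat a_l|^2+l^2|\hat b_l|^2\right].\tag{9}
$$
The rotation is the mode $\hat b_0$. Since $dV=2r^2\sum_k(-1)^ka_k$, the constraint is $\hat a_m=0$. All remaining coefficients are positive exactly when (7) holds.

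The linearized equations are
$$
r^2S_k\dot a_k=-\tfrac12\,\partial Q/\partial b_k,\qquad r^2S_k\dot b_k=\tfrac12\,\partial Q/\partial a_k .
$$
Multiplication by $S_k$ shifts $l$ by $m$ modulo $2m$, which replaces $|l|$ by $m-|l|$. Since $c/(2r^2)=1+c/2$, the system splits into the pairs
$$
\dot{\hat a}_l=-\left(1+\tfrac c2\right)(m-|l|)^2\,\hat b_{l+m},\qquad \dot{\hat b}_{l+m}=\left(1+\tfrac c2\right)(c+2-l^2)\,\hat a_l .
$$
This proves Eq. (8). If $c<(m-1)^2-2$, then $\lambda_{m-1}$ is real and nonzero. The system reduced by rotations then has a positive eigenvalue, which implies nonlinear instability. ∎

The case $m=1$ is the stationary dipole of Ref. [3]. The quadrupole, $m=2$, is nonlinearly stable at every coupling. The hexagon is stable for $c>2$, and the octagon for $c>7$.

For a general precession law $\Omega(r)$, the same proof gives $r^2\Omega(r)=c/2$ and
$$
\lambda_l^2=\Omega^2(m-|l|)^2\left(l^2-2-r\Omega'/\Omega\right).
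$$
If $\Omega$ is constant, the unstable wave numbers are $|l|=2,\dots,m-1$, in agreement with the count $m-2$ conjectured in Ref. [8]. Larger necklaces are thus stabilized by the growth of the precession frequency toward the edge.

## V. Guiding-Center Necklaces and Their Stability

### A. Existence

Place the positive vortices at $r_+e^{2\pi ij/m}$ and the negative ones at $r_-e^{i\pi(2j+1)/m}$. Define
$$
\delta=\ln(r_+/r_-),\qquad \tau=m\delta/2,\qquad T=\tanh\tau .
$$

**Lemma 3.** *A guiding-center equilibrium of this form with a given $\delta$ exists if and only if $mT\tanh\delta<1$. The values $r_+,r_-,\omega$ are then unique and depend smoothly on $\delta$.*

**Proof.** For a positive vortex at $\zeta$, the negative ring contributes $-\ln|2\cosh\frac m2(\zeta-\ln r_-)|$ to $W$. Its own ring contributes nothing to the gradient. The angular derivative of $W$ thus vanishes, and the radial derivative is $-mT/2$. For a negative vortex the radial derivative is $+mT/2$. The equilibrium conditions are
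$$
\rho_\pm\mp\omega r_\pm^2=\frac c2(1\pm mT).\tag{10}
$$
Write $r_\pm^2=\sigma e^{\pm\delta}$. Dividing by $r_\pm^2$ and adding the two equations eliminates $\omega$:
$$
\frac\sigma{1-\sigma e^\delta}+\frac\sigma{1-\sigma e^{-\delta}}=c\,(\cosh\delta-mT\sinh\delta).
$$
On $0<\sigma<e^{-|\delta|}$ the left side has positive derivative and increases from $0$ to $\infty$. There is therefore exactly one root when the right side is positive, and none otherwise. Equation (10) then determines $\omega$. ∎

At $\delta=0$ we recover the stationary necklace. Subtracting the two equations (10) gives $\omega=\frac14(c+2)(c+2-m^2)\delta+O(\delta^3)$ nearby.

### B. Stability

By Eq. (10), $\kappa_\pm=2\rho_\pm^2+c(1\pm mT)$. For $0\le l<m$, put $\nu=m/2-l$ and
$$
\begin{aligned}
d_l&=\frac{m^2}{4\cosh^2\tau}-\frac{l(m-l)}2,\\
\gamma_l&=-\frac m{2\cosh\tau}\left(\nu\cosh\nu\delta-\frac{mT}2\sinh\nu\delta\right),\\
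\beta_l&=-\frac m{2\cosh\tau}\left(\frac{mT}2\cosh\nu\delta-\nu\sinh\nu\delta\right).
\end{aligned}
$$
Sums of this kind also occur in the theory of the Kármán street [14].

**Theorem 2.** *The equilibrium of Lemma 3 is energetically stable if and only if*
$$
\kappa_+r_-^4+\kappa_-r_+^4>c\,d_0\,(r_+^2-r_-^2)^2\tag{11}
$$
*and, for each $l=1,\dots,m-1$, we have $d_l>|\gamma_l|$ and*
$$
\begin{pmatrix}\kappa_+&0\\0&\kappa_-\end{pmatrix}-c\left(1+\frac{\beta_l^2}{d_l^2-\gamma_l^2}\right)\begin{pmatrix}d_l&\gamma_l\\ \gamma_l&d_l\end{pmatrix}\ \text{ is positive definite}.\tag{12}
$$

**Proof.** Write the pair sum in Eq. (5) as $\eta^{\mathsf T}(R+iY)\eta$ with $R,Y$ real and symmetric. Then
$$
Q=a^{\mathsf T}(\kappa-cR)a+c\,b^{\mathsf T}Rb+2c\,a^{\mathsf T}Yb,\qquad \kappa=\operatorname{diag}(\kappa_k).
$$
By the $m$-fold symmetry, the Hermitian extension of $Q$ splits into blocks $l=0,\dots,m-1$. In block $l$, both $a$ and $b$ are multiples of $e^{il\theta_k}$ on each ring.

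The coupling between the rings is
$$
E_l(\delta)=\sum_\varphi p(\delta+i\varphi)e^{-il\varphi},
$$
where $\varphi$ runs over the odd multiples of $\pi/m$ modulo $2\pi$. For $\delta>0$, the expansion $p(\zeta)=\sum_{n\ge1}ne^{-n\zeta}$ gives
$$
E_l=m\sum_{q\ge1}(-1)^q(qm-l)e^{-(qm-l)\delta}=m\frac d{d\delta}\,\frac{e^{-\nu\delta}}{2\cosh(m\delta/2)}=\gamma_l+\beta_l .
$$
By analyticity, $E_l=\gamma_l+\beta_l$ for all real $\delta$.

The real part of $p(\delta+i\varphi)$ is even in each of $\delta$ and $\varphi$, and the imaginary part is odd in each. Since $\gamma_l$ is even in $\delta$ and $\beta_l$ is odd,
$$
\sum_\varphi\operatorname{Re}p\,\cos l\varphi=\gamma_l,\qquad \sum_\varphi\operatorname{Im}p\,\sin l\varphi=\beta_l .
$$
By Eq. (6), the diagonal entries of the block are $-l(m-l)/2-E_0=d_l$. The blocks of $R$ and $Y$ are therefore
$$
R_l=\begin{pmatrix}d_l&\gamma_l\\ \gamma_l&d_l\end{pmatrix},\qquad Y_l=\begin{pmatrix}0&-i\beta_l\\ i\beta_l&0\end{pmatrix}.
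$$

The constraint and the rotation involve only $l=0$. For $l\ge1$, the block is positive definite exactly when $R_l$ and the Schur complement $\kappa-cR_l-cY_lR_l^{-1}Y_l$ are. Since $Y_lR_l^{-1}Y_l=\beta_l^2R_l/(d_l^2-\gamma_l^2)$, these are the stated conditions.

For $l=0$ we have $\beta_0=0$ and $\gamma_0=-d_0$, so the block is
$$
\kappa_+a_+^2+\kappa_-a_-^2-cd_0(a_+-a_-)^2+cd_0(b_+-b_-)^2 .
$$
The last term is positive modulo the rotation, so $Q$ cannot be negative definite. On the constraint $r_+^2a_+=r_-^2a_-$, positivity of the other terms is condition (11). ∎

**Corollary 1.** *(a) For $m=1$, all these equilibria are stable, as found in Ref. [3].*

*(b) For $m=2$, the rotating rhombus is energetically stable if and only if $\min\kappa_\pm>c/(2-4T^2)$. This holds at every coupling when $2/3\le r_+^2/r_-^2\le3/2$.*

*(c) For any $m$ satisfying (7), an interval of guiding-center necklaces around $\delta=0$ is energetically stable.*

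**Proof.** (a) By symmetry we may take $r_+\ge r_-$. Then $\kappa_+>0$ and $\kappa_->c(1-T)\ge cd_0$, which gives (11).

(b) Here $T=(r_+^2-r_-^2)/(r_+^2+r_-^2)$, and existence requires $T^2<1/2$. We have $d_1=\frac12-T^2$, $\gamma_1=0$ and $d_1^2+\beta_1^2=\frac14$. Thus (12) is the stated inequality.

That inequality implies $\kappa_\pm>c/2$, so the left side of (11) exceeds $\frac c4(r_+^2+r_-^2)^2$. The right side equals $cT^2(1-T^2)(r_+^2+r_-^2)^2$, so (11) follows.

Finally, $\kappa_\pm>c(1-2|T|)$, and $(1-2|T|)(2-4T^2)>1$ for $|T|\le1/5$. This is the stated range of radii.

(c) The conditions of Theorem 2 are open, and they hold at $\delta=0$ by Theorem 1. ∎

## VI. The Maximal Size of a Stable Cluster

We now allow arbitrary positions and signs.

**Theorem 3.** *For each $\Lambda\ge0$ there is a constant $C(\Lambda)$ with the following property for all $c>0$. If an equilibrium of $N$ vortices has $|\omega|\le\Lambda c$, and $Q\ge0$ on $\ker dV$, then*
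$$
N\le2\sqrt c+C(\Lambda).
$$

The hypothesis on $Q$ holds at every local minimum of $H$ on a level set of $V$, degenerate or not. The proof uses only the virial identity and two-group tests of the Hessian, in which the signs cancel.

Throughout this section we assume the hypotheses of Theorem 3. The letter $C$ denotes positive constants that depend only on $\Lambda$ and may change from line to line. Set
$$
A_k=\frac1{h_k^2}+\Lambda c,\qquad q_{jk}=\frac{e^{i(\theta_j+\theta_k)}}{z_{jk}^2},
$$
with $\theta_k$ arbitrary if $z_k=0$.

### A. Elimination of the Signs

**Lemma 4.** *Let $I,J$ be disjoint sets of vortices, and let $x\in\mathbb C^{I\cup J}$ satisfy $\sum_kr_kx_k=0$. Then*
$$
-2c\operatorname{Re}\sum_{j\in I,\,k\in J}q_{jk}\,x_j\bar x_k\le\sum_{k\in I\cup J}A_k|x_k|^2 .\tag{13}
$$

**Proof.** Let $\xi^I$ have components $S_je^{i\theta_j}x_j$ on $I$, and let $\xi^J$ have components $S_ke^{i\theta_k}\bar x_k$ on $J$. All other components are zero. Put $\xi=\xi^I+\xi^J$ and $\xi'=i(\xi^I-\xi^J)$. Then
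$$
dV(\xi)=2\operatorname{Re}\sum_kr_kx_k=0,\qquad dV(\xi')=-2\operatorname{Im}\sum_kr_kx_k=0 .
$$
In $Q(\xi)+Q(\xi')$, all terms in the square bracket of Eq. (3) cancel except those joining $I$ to $J$. Hence
$$
0\le\frac{Q(\xi)+Q(\xi')}2=\sum_k\left(h_k^{-2}-\omega S_k\right)|x_k|^2+2c\operatorname{Re}\sum_{I\times J}q_{jk}x_j\bar x_k .
$$
Since $h_k^{-2}-\omega S_k\le A_k$, the claim follows. ∎

### B. No Close Pairs

Define $K_{jk}=c\,q_{jk}/\sqrt{A_jA_k}$ for $j\ne k$. Label the vortices so that $|K_{12}|$ is the largest of the $|K_{jk}|$.

**Lemma 5.** *For distinct $j,k\ge3$,*
$$
|z_{jk}|^2\ge\frac c{4\sqrt{A_jA_k}} .\tag{14}
$$

**Proof.** Take $I=\{1,j\}$ and $J=\{2,k\}$. Let $s_1\ge s_2$ be the singular values of the $2\times2$ block $K_{I\times J}$.

In the variables $\sqrt{A_k}\,x_k$, the right side of (13) minus the left side is a Hermitian form with eigenvalues $1\pm s_1$ and $1\pm s_2$. It is nonnegative on a subspace of complex codimension at most one, so $s_2\le1$. The Frobenius norm gives $s_1\le2|K_{12}|$. Therefore
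$$
2|K_{12}|\ge|\det K_{I\times J}|=|K_{12}|\,|K_{jk}|\,|1-t^{-2}|,\qquad t=\frac{z_{1k}z_{j2}}{z_{12}z_{jk}} .
$$
Exchanging $j$ and $k$ gives the same inequality with $t$ replaced by $t'=z_{1j}z_{k2}/(z_{12}z_{kj})$. Direct expansion shows that $t+t'=1$.

Suppose $|1-t^{-2}|<1/2$. Then $|t^2-4/3|<2/3$, so
$$
2/3<\operatorname{Re}(t^2)\le(\operatorname{Re}t)^2\le|t|^2<2 .
$$
In particular, $0.8<|\operatorname{Re}t|<1.5$. Two real numbers with moduli in this range cannot sum to $1$. Hence at least one of $|1-t^{-2}|$ and $|1-t'^{-2}|$ is at least $1/2$. It follows that $|K_{jk}|\le4$, which is (14). ∎

### C. No Large Clusters

**Proof of Theorem 3.**

*Step 1: bounded coupling.* We have $V=D-\sum S_kh_k$ and $\omega D-cD^2/2\le\omega^2/(2c)$. Equation (2) thus gives
$$
\sum_k\rho_k\le\frac{cN}2+\frac{\Lambda^2c}2+\Lambda c\sum_kh_k\le\frac{McN}2,\qquad M=(1+\Lambda)^2 .\tag{15}
$$
So at least $N/2$ vortices have $\rho_k\le Mc$.

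Let $c_0$ be a large constant depending only on $\Lambda$. If $c\le c_0$, these vortices lie in the disk $r^2\le Mc$ and have $A_k\le C$. By Lemma 5, all but two of them are mutually separated by at least $\sqrt c/C$. Comparing areas gives $N\le C$.

From now on we assume $c>c_0$ and $N\ge2\sqrt c$.

*Step 2: reduction to a thin ring.* Call a vortex $k\ge3$

- *inner* if $h_k>c^{-1/2}$,
- *outer* if $\rho_k>Mc$,
- *regular* otherwise.

Inner vortices have $A_k\le(1+\Lambda)c$. By Lemma 5 they are separated by a fixed distance, so there are at most $C$ of them.

Regular vortices satisfy $A_k\le(1+\Lambda)h_k^{-2}$ and $(1+Mc)^{-1}\le h_k\le c^{-1/2}$. For two of them, Lemma 5 gives
$$
|z_{jk}|^2\ge\frac{c\,h_jh_k}{4(1+\Lambda)}\ge\frac{\max(h_j,h_k)}C\ge\frac1{Cc} .
$$
Since $|r_j-r_k|\le\max(h_j,h_k)\le c^{-1/2}$, it follows that
$$
(r_j-r_k)^2\le\varepsilon|z_{jk}|^2,\qquad \varepsilon=Cc^{-1/2}\le\tfrac14 ,
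$$
provided $c_0$ is large enough.

Put $w_{jk}=4\sin^2\frac12(\theta_j-\theta_k)$. The identity $|z_{jk}|^2=(r_j-r_k)^2+r_jr_kw_{jk}$ yields
$$
(1-\varepsilon)|z_{jk}|^2\le w_{jk}\le2|z_{jk}|^2 .\tag{16}
$$
With $\phi=(\theta_j-\theta_k)/2$, we have $q_{jk}=[(r_j-r_k)\cos\phi+i(r_j+r_k)\sin\phi]^{-2}$. Hence
$$
-\operatorname{Re}q_{jk}=\frac1{|z_{jk}|^2}\left(1-\frac{2(r_j-r_k)^2\cos^2\phi}{|z_{jk}|^2}\right),
$$
and therefore
$$
\frac{1-3\varepsilon}{w_{jk}}\le-\operatorname{Re}q_{jk}\le\frac2{w_{jk}} .\tag{17}
$$

By (16), the angles of distinct regular vortices differ by at least $1/(C\sqrt c)$. Discard one regular vortex if necessary, so that their number $n$ is even, and let $n'$ be the number of outer vortices. The angular separation gives $n\le C\sqrt c$, and Step 1 gives $n\ge N/2-C$. Thus
$$
\tfrac12\sqrt c\le n\le N\le C\sqrt c,\qquad N\le n+n'+C .\tag{18}
$$
All but $C$ vortices have $h_k\le c^{-1/2}$, so $\sum_kh_k\le C$. The first inequality in (15) now gives $\sum_k2\rho_k/c\le N+C$. Each outer vortex contributes more than $2$ to this sum, so
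$$
\sum_{\rm regular}\frac{2\rho_k}c\le n-n'+C .\tag{19}
$$

*Step 3: amplitudes.* Relabel the regular vortices $1,\dots,n$ in order of increasing angle, with indices taken modulo $n$. Define
$$
\frac1{y_k}=\max\left(\rho_k,\frac c6\right)+1+\sqrt{\Lambda c} .
$$
Then $A_ky_k^2\le1$ and $1/(Cc)\le y_k\le6/c$. Since $\ln\max(v,1/3)\le v-1$ for all $v\ge0$,
$$
\ln\frac2{cy_k}\le\frac{2\rho_k}c-1+Cc^{-1/2} .
$$
Summing over $k$ and using (18) and (19), we find that the geometric mean $y_*$ of the $y_k$ satisfies
$$
y_*\ge\frac2c\,e^{(n'-C)/n} .\tag{20}
$$

*Step 4: phases.* To meet the constraint in Lemma 4, we use a balanced first harmonic, in the spirit of Hersch's argument for eigenvalues [15].

Divide the unit circle into $n$ consecutive arcs with lengths proportional to $r_ky_k$. Each has length at most $C/n$. Let $\chi_k$ be the average of $e^{i\psi}$ over the $k$th arc. Then $|\chi_k|\le1$ and $\sum_kr_ky_k\chi_k=0$.

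Suppose $j$ and $k$ are at cyclic distance $s\ge1$. The number $\operatorname{Re}(\chi_j\bar\chi_k)$ is an average of cosines of angles of size at most $Cs/n$. The angular separation in Step 2 gives $w_{jk}\ge s^2/(Cc)$. Together with (18), this yields
$$
0\le1-\operatorname{Re}(\chi_j\bar\chi_k)\le\frac{Cs^2}{n^2}\le Cw_{jk} .\tag{21}
$$

Let $I$ and $J$ be the even and odd indices. Apply Lemma 4 to $x_k=y_k\chi_k$ and to its complex conjugate, and average the two inequalities:
$$
2c\sum_{I\times J}(-\operatorname{Re}q_{jk})\,y_jy_k\operatorname{Re}(\chi_j\bar\chi_k)\le n .
$$
By (17) and (21), replacing $\operatorname{Re}(\chi_j\bar\chi_k)$ by $1$ changes the left side by at most $Cc\sum_{I\times J}y_jy_k\le Cn^2/c\le C$. Hence
$$
2c(1-3\varepsilon)\sum_{I\times J}\frac{y_jy_k}{w_{jk}}\le n+C .\tag{22}
$$

*Step 5: comparison with equal spacing.* Fix an odd $s$ with $0<s<n$. The $n$ counterclockwise angles from vortex $k$ to vortex $k+s$ lie in $(0,2\pi)$ and have mean $2\pi s/n$. Since $\ln\sin$ is concave on $(0,\pi)$, the geometric mean of the $w_{k,k+s}$ is at most $4\sin^2(\pi s/n)$. The inequality of arithmetic and geometric means gives
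$$
\sum_{k=1}^n\frac{y_ky_{k+s}}{w_{k,k+s}}\ge\frac{ny_*^2}{4\sin^2(\pi s/n)} .
$$
Summing over odd $s$ counts each pair in $I\times J$ twice. Equation (6) with $l=n/2$ gives $\sum_{s\ \rm odd}\sin^{-2}(\pi s/n)=n^2/4$. Thus (22) implies
$$
(1-3\varepsilon)\,\frac{c\,n^3y_*^2}{16}\le n+C .
$$
We insert (20), take square roots, and use that $\varepsilon$ and $1/n$ are at most $Cc^{-1/2}$. The result is
$$
n+n'\le ne^{n'/n}\le2\sqrt c\,\left(1+Cc^{-1/2}\right).
$$
By (18), $N\le2\sqrt c+C$. ∎

**Corollary 2.** *There is an absolute constant $C$ such that, for every $c>0$,*
$$
2\left\lceil\sqrt{c+2}\,\right\rceil\le N_*(c)\le2\sqrt c+C .
$$
*For each fixed $\Lambda$, the same bounds hold, with $C=C(\Lambda)$, for the largest energetically stable guiding-center equilibrium that has $|\omega|\le\Lambda c$ and at least two vortices of each sign.*

**Proof.** The integer $m=\lceil\sqrt{c+2}\,\rceil$ is at least $2$ and satisfies (7), so Theorem 1 gives the lower bound. Lemma 1(b) and Theorem 3 give the upper bound. ∎

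## VII. Conclusions

The stable dipole of Ref. [3] is the first member of an infinite sequence of nonlinearly stable vortex–antivortex states. The $m$th member is stable above the exact threshold $c=(m-1)^2-2$, and it continues into a family of stable guiding-center equilibria. No stationary configuration of any other shape or charge can be energetically stable with more than a bounded number of additional vortices.

Harmonically trapped condensates have small $c$. In that regime the results give nonlinear stability of the quadrupole and of the rotating rhombi near it, instability of all larger stationary necklaces, and an absolute bound on the size of energetically stable stationary states. The behavior at large $c$ is a property of the particle model, and we make no claim about the Gross-Pitaevskii equation there.

Several questions remain open. Theorem 3 concerns energetic stability, so it does not exclude larger saddle points of the energy whose spectrum is purely imaginary. We have not optimized the constant $C$, removed the restriction $|\omega|\le\Lambda c$, or decided nonlinear stability exactly at the threshold of Theorem 1. It would be especially interesting to know whether the dipole and the quadrupole are the only energetically stable stationary clusters at weak coupling.
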